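\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\gap}{\mathrm{gap}}

\title{Simple and Stable Fully Dynamic Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit metric facility location with clients that arrive and depart.
Bhattacharya, Lattanzi and Parotsidis showed how to maintain a constant
approximation deterministically with $O(\log m)$ amortized recourse, where $m$ is
the number of facilities and all distances and opening costs are polynomially
bounded. We give a short, self-contained proof of this theorem, based on one
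local rule and one potential function. The proof also improves the amortized
recourse to $O(1)$ and removes the assumption on distances and costs.
\end{abstract}

\section{Introduction}

Facility location is one of the standard ways to formalize clustering. When the
data change over time, a clustering should stay close to optimal, and it should
also change as little as possible, since every change has to be passed on to
whoever uses it. Bhattacharya, Lattanzi and Parotsidis~\cite{BLP22} proved that
these two goals are compatible in general metrics with non-uniform opening costs.
This paper gives a simpler proof of their result.

\medskip\noindent{\bf Problem definition.}
A fixed set $F$ of $m$ facilities and a changing set $D$ of clients lie in a
metric space. Facility $i$ has opening cost $f_i\ge 0$, and its distance to client
$j$ is $d_{ij}$. A solution is an \emph{assignment} $\sigma:D\to F$. Its open
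facilities are those in $\sigma(D)$, and
\[
\cost(\sigma):=\sum_{i\in\sigma(D)}f_i+\sum_{j\in D}d_{\sigma(j)j}.
\]
As in~\cite{BLP22}, the set $D$ starts empty, an \emph{update} inserts or deletes
one client, and the \emph{recourse} counts all openings of facilities, closings of
facilities and reassignments of clients. Theorem~1 of~\cite{BLP22} gives a
deterministic $O(1)$-approximation with $O(\log m)$ amortized recourse when
distances and opening costs are polynomially bounded in $m$. It is implied by the
following statement.

\begin{theorem}\label{th:main}
For arbitrary metrics and opening costs, there is a deterministic algorithm for
fully dynamic facility location that maintains a $40$-approximate solution and
incurs total recourse at most $30t$ during the first $t$ updates.
\end{theorem}

\noindent{\bf Our Technique.}
We divide the cost of the current solution among the clients, and call the share
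of a client its \emph{price}. The algorithm has one rule: if a group of clients
can all cut their prices by a factor of $4$ by moving together to one facility,
then they move. Once the rule no longer applies, every single client pays at most a
constant times what it would pay in any other solution. Summing this inequality
gives the approximation ratio. The same inequality bounds the recourse, through
the sum of the logarithms of the prices.

For comparison, the proof in~\cite{BLP22} arranges two kinds of clusters in
levels, maintains four invariants with two repair subroutines, bounds the cost by
dual fitting, and bounds the recourse using epochs and tokens. We need none of
these, and we invoke no outside result. Update time is not part of the main
theorem of~\cite{BLP22}, but that paper also gives an implementation with
$\widetilde O(m)$ amortized update time. Section~\ref{sec:time} recovers such a
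bound separately.

\medskip\noindent{\bf Related Works.}
Several of our ingredients come from earlier papers.

\noindent\emph{Facility location and cost sharing.}
The radius in~\eqref{eq:radius} is due to Mettu and Plaxton~\cite{MP03}. Our prices
have the form of the cost shares of P\'al and Tardos~\cite{PT03}, except that we
compute the radius of a facility only from the clients assigned to it. The use of
the triangle inequality in Lemma~\ref{lm:price} is standard in primal-dual and
greedy analyses~\cite{JV01,JMMSV03}. The closest static work is that of Hansen and
Telelis~\cite{HT08}, on the game in which opening costs are split equally. They
show that $e$-approximate strong equilibria exist, and that in metric instances
these cost $O(1)$ times the optimum. Lemma~\ref{lm:move} and
Theorem~\ref{th:approx} are the counterparts of these two results for our prices.

\noindent\emph{Dynamic algorithms with small recourse.}
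Our rule plays the role of the blocking clusters of~\cite{BLP22}, whose approach
builds on the dynamic set cover algorithm of Gupta, Krishnaswamy, Kumar and
Panigrahi~\cite{GKKP17}. The idea of replacing tokens by an entropy-like potential
is due to Gupta and Levin~\cite{GL20}, who applied it to submodular cover. Guo,
Kulkarni, Li and Xian~\cite{GKLX20} use local search to get a constant
approximation with logarithmic recourse under insertions only, and they get an
$O(\log m)$-approximation when deletions are allowed. Constant amortized recourse
has been obtained in other models, for uniform opening costs~\cite{CHPSS19} and
for Euclidean inputs~\cite{BGJQZ24}. To our knowledge it is new in the model
above. The step we add to these ideas is to compare solutions client by client,
and to use this comparison to keep the potential close to its own minimum
(Lemmas~\ref{lm:price} and~\ref{lm:update}).

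\section{Our Dynamic Algorithm}

Section~\ref{sec:overview} explains the idea. Sections~\ref{sec:stable}
and~\ref{sec:describe} define the algorithm, and Section~\ref{sec:analyze} analyzes
it. Together with Appendix~\ref{app:approx}, these last three sections contain the
whole proof of Theorem~\ref{th:main}.

\subsection{An Informal Overview}\label{sec:overview}

Each client pays for its own connection. To pay for an open facility, we set a
minimum price for its clients, and raise this minimum until the surcharges cover
the opening cost. Distant clients pay no surcharge. So if a client $j$ has a low
price in some solution, then the clients near $j$ can afford a nearby facility on
their own. If our rule does not move this group, one of its members already has a
low price, and $j$ can get a low price by joining that member.

A move may raise the prices of the clients left behind. On a logarithmic scale,
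each mover causes a total loss of at most $1$ and gains at least $\ln 4>1$. So
moves decrease the sum of the logarithms of the prices. An update of client $j$
may change this sum by a lot. However, it changes the minimum possible sum by
nearly the same amount, because $j$ pays about the same in our solution and in the
minimizer.

\subsection{Stable Assignments}\label{sec:stable}

If a client $j$ has $f_i=d_{ij}=0$ for some facility $i$, we connect it to $i$ on
arrival and never move it. Such clients affect neither our cost nor the optimum,
and we leave them out of $D$ from now on.

Write $x^+:=\max(x,0)$. The \emph{radius} of a facility $i$ that serves a nonempty
set $A$ of clients is the least $r\ge 0$ such that
\begin{equation}\label{eq:radius}
\sum_{j\in A}(r-d_{ij})^+\ \ge\ f_i .
\end{equation}
Equality holds for this $r$. The radius is zero only if $f_i=0$, and it cannot
increase when $A$ grows. If an assignment $\sigma$ sends $j$ to a facility $i$ of
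radius $r$, the \emph{price} of $j$ is
\[
p_j(\sigma):=\max(d_{ij},r)=d_{ij}+(r-d_{ij})^+ ,
\]
and we call $(r-d_{ij})^+$ its \emph{surcharge}. The following is immediate.

\begin{observation}\label{ob:prices}
Prices are positive and sum to $\cost(\sigma)$. When clients join a facility, the
prices of the clients already there do not increase.
\end{observation}

Let $\sigma[S\to i]$ be the assignment that sends all clients of $S$ to $i$ and
otherwise agrees with $\sigma$.

\begin{definition}
Let $\sigma$ be an assignment of $D$, and let $\lambda\ge 1$. A \emph{move} is a
pair $(S,i)$ with $\emptyset\ne S\subseteq D$ and $i\in F$. It is
\emph{$\lambda$-improving} if $p_j(\sigma[S\to i])\le p_j(\sigma)/\lambda$ for all
$j\in S$. The assignment $\sigma$ is \emph{$\lambda$-stable} if no move is
$\lambda$-improving. When $\lambda$ is omitted, we mean $\lambda=4$.
\end{definition}

For a client $j$, whether or not it belongs to $D$, let
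$q_j(\sigma):=\min_{i\in F}p_j(\sigma[\{j\}\to i])$ be the best price that $j$ can
get by choosing a facility on its own. The next lemma is the only place where the
triangle inequality is used. We prove it, and deduce Theorem~\ref{th:approx} from
it, in Appendix~\ref{app:approx}.

\begin{lemma}\label{lm:price}
Let $\sigma$ be a $\lambda$-stable assignment of $D$. For every client $j$ and every
assignment $\tau$ of $D\cup\{j\}$, we have $q_j(\sigma)\le(2\lambda+2)\,p_j(\tau)$.
\end{lemma}

\begin{theorem}\label{th:approx}
Every $\lambda$-stable assignment is a $\lambda(2\lambda+2)$-approximate solution.
In particular, every stable assignment is a $40$-approximate solution.
\end{theorem}

\subsection{Description of the Algorithm}\label{sec:describe}

For a new client $j$, let $\sigma+j$ denote $\sigma[\{j\}\to i]$, where $i$ attains
the minimum in $q_j(\sigma)$. For an existing client $j$, let $\sigma-j$ denote
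$\sigma$ with $j$ removed. The algorithm maintains an assignment $\sigma$ and
handles each update as follows, breaking ties by any fixed rule.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
1.\ \ If $j$ is inserted, set $\sigma\gets\sigma+j$. If $j$ is deleted, set
$\sigma\gets\sigma-j$.\\[2pt]
2.\ \ {\sc While} there is an improving move $(S,i)$, set $\sigma\gets\sigma[S\to i]$.
\end{minipage}}
\end{center}

\subsection{Analysis of the Algorithm}\label{sec:analyze}

For an assignment $\sigma$ of $D$, define
\[
\Phi(\sigma):=\sum_{j\in D}\ln p_j(\sigma),
\qquad
\gap(\sigma):=\Phi(\sigma)-\min_{\tau:D\to F}\Phi(\tau)\ \ge\ 0 .
\]
We show that a move lowers the gap in proportion to its size, and that Step~1
raises the gap by at most a constant. We begin with the effect of departures.

\begin{lemma}\label{lm:leave}
If $k$ clients leave a facility, then the sum of $\ln p_j$ over the clients that
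stay there increases by at most $k$.
\end{lemma}

\begin{proof}
Let $r$ be the old radius. We may assume that some client stays and that $r>0$,
since otherwise no remaining price changes. The leaving clients paid surcharges of
at most $kr$ in total, and the surcharges always sum to the opening cost. So the
prices $p_j$ of the staying clients increase by amounts $\delta_j\ge 0$ with
$\sum_j\delta_j\le kr$. Since $p_j\ge r$, we get
$\sum_j\ln(1+\delta_j/p_j)\le\sum_j\delta_j/r\le k$.
\end{proof}

\begin{lemma}\label{lm:move}
An improving move $(S,i)$ decreases $\Phi$, and hence the gap, by at least
$(\ln 4-1)|S|$.
\end{lemma}

\begin{proof}
The term of each client in $S$ drops by at least $\ln 4$. The terms of the other
clients at $i$ do not increase. The remaining facilities gain no clients and lose
at most $|S|$ in total, so by Lemma~\ref{lm:leave} all other terms together
increase by at most $|S|$.
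\end{proof}

There are finitely many assignments of $D$, so Step~2 terminates, and it ends with
a stable assignment. Lemma~\ref{lm:move} also shows that \emph{every assignment
with gap zero is stable}.

\begin{lemma}\label{lm:update}
Step~1 increases the gap by at most $c:=1+\ln 10$.
\end{lemma}

\begin{proof}
Let $j$ be the inserted or deleted client, and let $D$ be the set of all other
current clients. Take any stable assignment $\sigma$ of $D$ and any assignment
$\tau$ of $D\cup\{j\}$. Observation~\ref{ob:prices} and Lemma~\ref{lm:leave} give,
respectively,
\[
\Phi(\sigma+j)\le\Phi(\sigma)+\ln q_j(\sigma),
\qquad
\Phi(\tau-j)\le\Phi(\tau)-\ln p_j(\tau)+1 .
\]
By Lemma~\ref{lm:price}, $q_j(\sigma)\le 10\,p_j(\tau)$. Add the two inequalities,
and subtract from both sides the minimum values of $\Phi$ for $D$ and for
$D\cup\{j\}$. This yields
\begin{equation}\label{eq:exchange}
\gap(\sigma+j)+\gap(\tau-j)\ \le\ \gap(\sigma)+\gap(\tau)+c .
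\end{equation}
For an insertion, let $\sigma$ be the current assignment, which is stable, and
choose $\tau$ with gap zero. Then~\eqref{eq:exchange} gives
$\gap(\sigma+j)\le\gap(\sigma)+c$. For a deletion, let $\tau$ be the current
assignment, and choose $\sigma$ with gap zero, so that $\sigma$ is stable.
Then~\eqref{eq:exchange} gives $\gap(\tau-j)\le\gap(\tau)+c$.
\end{proof}

The gap starts at zero and is never negative. By Lemmas~\ref{lm:move}
and~\ref{lm:update}, the moves made during the first $t$ updates satisfy
\begin{equation}\label{eq:total}
\sum_{\text{moves }(S,i)}|S|\ \le\ \frac{1+\ln 10}{\ln 4-1}\,t\ \le\ 9t .
\end{equation}
Hence clients are connected to facilities at most $10t$ times, including their
first connections. A facility opens only when a client is connected to it, and it
closes at most as often as it opens. This proves the next theorem, which together
with Theorem~\ref{th:approx} gives Theorem~\ref{th:main}.

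\begin{theorem}\label{th:recourse}
The algorithm holds a stable assignment after every update, and its total recourse
during the first $t$ updates is at most $30t$.
\end{theorem}

\subsection{Implementation and Update Time}\label{sec:time}

Step~2 does not require a search over all subsets. Suppose that $(S,i)$ is
improving, and let $k$ be a client of least current price in $S$. The set
\[
S':=\{j\in D:\ p_j(\sigma)\ge\max(4d_{ij},\,p_k(\sigma))\}
\]
contains $S$. So the move $(S',i)$ leaves $i$ with radius at most $p_k(\sigma)/4$,
and it is improving as well. It therefore suffices to test one set for each pair
$(i,k)$. By~\eqref{eq:total}, the amortized update time is polynomial in $m$ and in
the largest number $n$ of clients present so far.

With polynomially bounded inputs, we can go faster by working with approximate
prices. The details are in Appendix~\ref{app:implementation}.

\begin{theorem}\label{th:fast}
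Suppose that all nonzero distances and opening costs lie in $[1/M,M]$, where
$2\le M\le\mathrm{poly}(m)$. A deterministic variant of the algorithm maintains an
$O(1)$-approximation with $O(1)$ amortized recourse and $O(m\log^2(nM))$ amortized
update time.
\end{theorem}

\begin{thebibliography}{99}\small

\bibitem{BGJQZ24}
S.~Bhattacharya, G.~Goranci, S.~H.-C. Jiang, Y.~Qian and Y.~Zhang.
Dynamic facility location in high dimensional Euclidean spaces.
In \emph{ICML}, 2024.

\bibitem{BLP22}
S.~Bhattacharya, S.~Lattanzi and N.~Parotsidis.
Efficient and stable fully dynamic facility location.
In \emph{NeurIPS}, 2022. arXiv:2210.13880.

\bibitem{CHPSS19}
V.~Cohen-Addad, N.~Hjuler, N.~Parotsidis, D.~Saulpic and C.~Schwiegelshohn.
Fully dynamic consistent facility location.
In \emph{NeurIPS}, 2019.

\bibitem{GKLX20}
X.~Guo, J.~Kulkarni, S.~Li and J.~Xian.
On the facility location problem in online and dynamic models.
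In \emph{APPROX/RANDOM}, 2020. arXiv:2002.10658.

\bibitem{GKKP17}
A.~Gupta, R.~Krishnaswamy, A.~Kumar and D.~Panigrahi.
Online and dynamic algorithms for set cover.
In \emph{STOC}, 2017.

\bibitem{GL20}
A.~Gupta and R.~Levin.
Fully-dynamic submodular cover with bounded recourse.
In \emph{FOCS}, 2020. arXiv:2009.00800.

\bibitem{HT08}
T.~D. Hansen and O.~A. Telelis.
On pure and (approximate) strong equilibria of facility location games.
In \emph{WINE}, 2008. Full version: arXiv:0809.4792.

\bibitem{JMMSV03}
K.~Jain, M.~Mahdian, E.~Markakis, A.~Saberi and V.~V. Vazirani.
Greedy facility location algorithms analyzed using dual fitting with
factor-revealing LP.
\emph{Journal of the ACM}, 50(6), 2003.

\bibitem{JV01}
K.~Jain and V.~V. Vazirani.
Approximation algorithms for metric facility location and $k$-median problems
using the primal-dual schema and Lagrangian relaxation.
\emph{Journal of the ACM}, 48(2), 2001.

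\bibitem{MP03}
R.~R. Mettu and C.~G. Plaxton.
The online median problem.
\emph{SIAM Journal on Computing}, 32(3), 2003.

\bibitem{PT03}
M.~P\'al and \'E.~Tardos.
Group strategyproof mechanisms via primal-dual algorithms.
In \emph{FOCS}, 2003.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{th:approx}}\label{app:approx}

Let $\sigma$ be a $\lambda$-stable assignment of $D$, and let $\tau$ be an
assignment of $D$ of minimum cost. No move of a single client is
$\lambda$-improving, so Lemma~\ref{lm:price} gives
\[
p_j(\sigma)\ \le\ \lambda\,q_j(\sigma)\ \le\ \lambda(2\lambda+2)\,p_j(\tau)
\qquad\text{for all } j\in D .
\]
Summing over $j$ gives $\cost(\sigma)\le\lambda(2\lambda+2)\,\cost(\tau)$, by
Observation~\ref{ob:prices}. \qed

\subsection{Proof of Lemma~\ref{lm:price}}

Let $i:=\tau(j)$, $p:=p_j(\tau)$ and $S:=\{k\in D\setminus\{j\}: d_{ik}\le p\}$.
Both $d_{ij}$ and the radius of $i$ under $\tau$ are at most $p$, so
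\[
f_i\ \le\ (p-d_{ij})+\sum_{k\in S}(p-d_{ik}).
\]
If $S=\emptyset$, then $q_j(\sigma)\le d_{ij}+f_i\le p$ and we are done.

Otherwise the inequality gives $f_i\le\sum_{k\in S}(2p-d_{ik})$, so every client of
$S$ has price at most $2p$ in $\sigma[S\to i]$. As $\sigma$ is $\lambda$-stable,
some $k\in S$ has $p_k(\sigma)<2\lambda p$. Send $j$ to the facility
$i':=\sigma(k)$. The radius of $i'$ remains at most $p_k(\sigma)<2\lambda p$, and
\[
d_{i'j}\ \le\ d_{i'k}+d_{ik}+d_{ij}\ \le\ 2\lambda p+p+p .
\]
Thus $j$ pays at most $(2\lambda+2)p$ at $i'$. \qed

\section{Implementation Details}\label{app:implementation}

This appendix proves Theorem~\ref{th:fast}. It is not needed for
Theorem~\ref{th:main}.

\paragraph{The variant.}
In any assignment of at most $n$ clients, all prices lie in $[1/(nM),\,2M]$. Indeed,
a client $j$ at facility $i$ pays at least $\max(d_{ij},f_i/n)>0$ and at most
$d_{ij}+f_i$.

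Each client stores an estimate $\tilde p_j$, initially equal to its price. After
Step~1 and after each move, we \emph{refresh} every client whose price $p_j$ lies
outside $[\tilde p_j/2,\,2\tilde p_j]$ by setting $\tilde p_j\gets p_j$. For each
facility $i$ and each power of two $\rho\in[1/(nM),\,8M]$, we maintain the set
\[
S(i,\rho):=\{j\in D:\ d_{ij}\le\rho \text{ and } \tilde p_j\ge 16\rho\}.
\]
The pair $(i,\rho)$ is \emph{active} if $S(i,\rho)\neq\emptyset$ and either
(a)~$|S(i,\rho)|\,\rho\ge f_i$, or (b)~$i$ is open and has radius at most $\rho$.
Step~2 now makes the move $(S(i,\rho),i)$ as long as some pair $(i,\rho)$ is active.

\begin{claim}\label{cl:active}
The move of an active pair is improving. If no pair is active, then the current
assignment is $128$-stable.
\end{claim}

\begin{proof}
Each client of $S(i,\rho)$ pays at least $8\rho$ before the move. Under either (a)
or (b), the radius of $i$ after the move is at most $2\rho$, so each of them then
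pays at most $2\rho$.

Now suppose that some move $(S,i)$ is $128$-improving. Let $p$ be the least price
in $S$ after this move, and let $\rho$ be the power of two in $[2p,4p)$. The set
$T:=\{j\in S: d_{ij}\le p\}$ is nonempty. Each $j\in T$ has
$\tilde p_j\ge p_j(\sigma)/2\ge 64p>16\rho$, so $T\subseteq S(i,\rho)$. The radius of
$i$ after the move is at most $p$, and therefore
\[
f_i\ \le\ |T|\,p+\sum_{j\in\sigma^{-1}(i)}(p-d_{ij})^+ .
\]
If $|T|\,p\ge f_i/2$, then (a) holds. Otherwise the sum exceeds $f_i/2$, and (b)
holds because $(\rho-d_{ij})^+\ge 2(p-d_{ij})^+$. In both cases $(i,\rho)$ is active.
\end{proof}

\paragraph{Approximation and recourse.}
By Claim~\ref{cl:active}, Lemma~\ref{lm:move} applies to every move, and
Theorem~\ref{th:approx} applies with $\lambda=128$. The proof of
Lemma~\ref{lm:update} works for $128$-stable assignments with $258$ in place of
$10$. So the approximation ratio is constant, and the moves made during $t$ updates
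have total size $O(t)$.

\paragraph{Number of refreshes.}
The price of a client rises only when other clients leave its facility. By
Lemma~\ref{lm:leave}, all increases of the values $\ln p_j$ therefore sum to $O(t)$.
Each of these values stays in an interval of length $\ln(2nM^2)$, so all decreases
sum to $O(t\log(nM))$. A refresh requires $\ln p_j$ to have changed by more than
$\ln 2$ since $\tilde p_j$ was last set. Hence there are $O(t\log(nM))$ refreshes.

\paragraph{Data structures.}
Each facility keeps its clients in a balanced search tree ordered by distance, with
the number of clients and the sum of their distances stored for every subtree. Its
radius, with or without one additional client, can then be computed in $O(\log n)$
time. So $\sigma+j$ is found in $O(m\log n)$ time.

The estimates of moved clients are checked directly. For any other client, the
values of its facility's radius that require no refresh form an interval. Each
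facility keeps the endpoints of these intervals in two heaps, which report the
clients to refresh in $O(\log n)$ time each.

The $O(m\log(nM))$ sets $S(i,\rho)$ are stored as doubly linked lists with counters.
An insertion, deletion or refresh takes $O(1)$ time per set, and so does the search
for an active pair after each update or move. One new value of $\rho$ is needed per
doubling of $n$, and its sets are built in $O(mn)$ time. The total time for $t$
updates is thus $O(tm\log^2(nM))$, which proves Theorem~\ref{th:fast}. \qed

\end{document}
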